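# Helstrom-Limited Qubit Measurement Using a Latching Parametric Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chip-scale detectors now read out superconducting qubits with efficiencies of 70–80%. Their ideal limit, unit efficiency, is a noiseless quadrature measurement, which still errs more often than quantum mechanics requires. We show theoretically that a switched, latching parametric cavity can pass this limit and approach the Helstrom bound. The cavity is saturated by two-photon loss, and its single pump tone is raised from a level matched to the readout pulse. No ancilla qubit, photon counter or feedback is used. For two-photon and one-photon loss rates $\kappa_2$ and $\kappa$, we prove a finite-time fidelity bound that lies within a fraction $O(\sqrt{\kappa/\kappa_2})$ of the Helstrom value at every probe strength. For a weak probe and $\kappa_2/\kappa=150$, the efficiency inferred from fidelity and dephasing is at least 1.17 times that of a noiseless linear amplifier given the same pulse. As the loss vanishes, this factor tends to $\pi/2$, the largest possible.

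---

Quantum error correction relies on measurements that are both accurate and gentle. In dispersive readout, a superconducting qubit is entangled with one of two coherent states of a cavity, which a detector must then tell apart [1]. A stronger probe makes this easier but can drive the qubit out of its computational subspace [2]. The fidelity obtained from a given number of photons is therefore a central property of a detector.

Much recent progress has come from removing lossy components ahead of the first amplifier. Rosenthal *et al.* [3] used superconducting switches to trap the readout pulse in a parametric cavity, which was then pumped until it latched. Their device, the SIMBA, reached an efficiency $\eta=0.70$. Other integrated amplifiers have reached $0.72$ [4] and, without isolation, $0.80$ [5], and high efficiency is predicted for nonreciprocal networks [6]. All of this work aims at $\eta=1$, an ideal measurement of one quadrature.

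That target is not the quantum limit. For two equally likely coherent states, homodyne detection is the best Gaussian strategy, even with feedforward [7], and it falls short of the Helstrom bound [8]. Known ways to reach or approach the bound use photon counting with feedback [9], synthesized non-Gaussian unitaries [10–12], or ancilla qubits [13,14].

Here we show that the latch itself can close the gap. We keep the switching sequence of Ref. [3] and change how the cavity saturates and how its pump is turned on. The underlying operation, slow inflation of a cat state, is known from cat qubits [15–19]. Our contribution is to use it as a minimum-error detector, and to bound its error at finite speed and loss for all probe strengths.

The procedure starts with a probe that reduces the qubit coherence by a factor $e^{-2n_r}$, where $n_r$ is its effective photon number. The pulse is swapped into the parametric cavity $b$, and the switch disconnects the two cavities. After removing the displacement common to both qubit states, the parametric cavity holds $|\pm\sqrt n\rangle$. Here $n=\eta_0n_r$, and $\eta_0\le1$ is the transfer efficiency. The cavity is pumped for a time $T$, and the result is the sign of $Q=(b+b^\dagger)/2$.

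We use the figures of merit of Ref. [3], leaving out qubit decay and preparation errors. The fidelity $F_r$ is one minus the sum of the two assignment errors, and the efficiency at a given probe strength is defined by

$$F_r=\operatorname{erf}\sqrt{2\eta n_r}.\tag{1}$$

A noiseless linear amplifier followed by a threshold gives $\eta=\eta_0$. Quantum mechanics requires only [8]

$$F_r\le F_H(n)\equiv\sqrt{1-e^{-4n}}.\tag{2}$$

This permits $\eta/\eta_0$ up to $\pi/2$ for a weak probe, and up to 2 for a very strong one. A value $\eta>1$ means that a lossless linear detector would need $\eta$ times as many photons to match the fidelity. It does not mean that a measurement rate exceeds the dephasing rate.

During the pump, we take the cavity to obey

$$\dot\rho=\kappa_2\mathcal D[b^2-N(t)]\rho+\kappa\mathcal D[b]\rho,\tag{3}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. This describes a three-wave mixer saturated by depletion of a strongly damped pump mode [15]. The control $N(t)$ is proportional to the pump amplitude, and for $\kappa=0$ the latched states are $|\pm\sqrt N\rangle$. The two-photon process is kept off during the swap, which can be done with a flux bias [19].

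Our first result is that this saturation helps the measurement. For $\kappa=0$ and *any* nondecreasing pump with $N(0)\ge n$,

$$0\le F_r-\operatorname{erf}\sqrt{2n}\le\frac{\kappa_2T}{e}\sqrt{\frac{8n}{\pi}}\,e^{-2n}\tag{4}$$

(Supplementary Material Sec. II). The latch is never worse than an ideal linear amplifier, and it reduces to one when $\kappa_2T\ll1$. With loss, a strong square pump pulse still gives a strict advantage whenever $\kappa_2>2\kappa$.

The full advantage comes from starting the pump at $N(0)=n$. Both possible inputs are then steady states of the two-photon process. A slow ramp carries the even and odd cat states of size $n$ into larger ones. Their sum and difference, which form the Helstrom basis, are thereby carried into the two latched states.

Our main result makes this quantitative. Choose $0<\delta<1$ and a duration with $\kappa T<\ln2$, and set $n'=ne^{-\kappa T}$. Apply the pump $N(t)=M(t)e^{\kappa(T-t)}$, where $M$ is continuous and piecewise smooth, with

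$$M(0)=n',\qquad M(T)\ge\frac1{2\delta},\qquad 0\le c(M)\dot M\le\delta\kappa_2\left(2-e^{\kappa T}\right).\tag{5}$$

Here $c(M)=0.68$ for $M<1$, and $c(M)=0.51M^{-3/2}$ for $M\ge1$. Then for every $n>0$,

$$\boxed{F_r\ \ge\ F_H(n')-2\delta\sqrt{n'}\,e^{-2n'}\ \ge\ (1-\delta)\,e^{-\kappa T/2}F_H(n).}\tag{6}$$

The proof makes no approximation to Eq. (3) (Supplementary Material Sec. III).

In the fastest allowed ramp, $M$ grows linearly up to 1, after which $M^{-1/2}$ falls linearly. Since $\int_0^\infty c\,dM=1.7$, a ramp exists for every $n$ once $\delta\kappa_2T(2-e^{\kappa T})\ge1.7$. Choosing $T=(\kappa\kappa_2)^{-1/2}$ gives $F_r/F_H=1-O(\sqrt{\kappa/\kappa_2})$, uniformly in $n$. In the weak-probe limit, Eq. (6) becomes

$$\eta\ge\frac\pi2(1-\delta)^2e^{-\kappa T}\eta_0.\tag{7}$$

Table I gives examples. In each row, $\eta$ exceeds unity if $\eta_0\ge0.87$. Reference [3] projects transfer efficiencies above 0.9.

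**Table I. Guaranteed performance.** Entries follow from Eqs. (1), (2), (6) and (7). Each row satisfies $\delta\kappa_2T(2-e^{\kappa T})\ge\int_{n'}^{1/(2\delta)}c\,dM$. The rows at finite $n$ have $n'=1$.

| $\kappa_2/\kappa$ | $n$ | $\delta$ | $\kappa T$ | $1-F_r$, latch | $1-F_r$, ideal linear | $\eta/\eta_0$, latch | $\eta/\eta_0$, Helstrom |
|---|---|---|---|---|---|---|---|
| 150 | $\to0$ | 0.08 | 0.125 | – | – | $\ge1.17$ | 1.57 |
| 150 | 1.11 | 0.05 | 0.105 | $\le0.0228$ | 0.035 | $\ge1.16$ | 1.71 |
| 1000 | $\to0$ | 0.03 | 0.052 | – | – | $\ge1.40$ | 1.57 |
| 1000 | 1.04 | 0.02 | 0.043 | $\le0.0147$ | 0.041 | $\ge1.42$ | 1.70 |

The procedure keeps the useful features of a switched latch (Supplementary Material Sec. IV). A brief final boost of the pump makes the result readable by a noisy amplifier chain. Behind an ideal switch the latch adds no excess backaction, and the effect of a leaky switch can be suppressed by detuning the cavities. Slow ramps also approach the Helstrom bound when the cavity saturates through the Kerr effect.

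These results are theoretical, and they have two costs. The cavity must be far less lossy than that of Ref. [3], and the latch is slower. Rates $\kappa_2/2\pi=2.16$ MHz and $\kappa^{-1}=11\ \mu$s, a ratio of about 150, have been measured [19]. At these rates the first two ramps in Table I last 1.2–1.4 μs, compared with 265 ns for the whole readout of Ref. [3]. Qubit decay during the ramp does not change the recorded result, because the pulse has already been captured.

In conclusion, a latching cavity with one shaped pump tone can discriminate a dispersive readout pulse better than any linear amplifier, and as its loss vanishes it matches the best detector of any kind. Reference [3] modeled bifurcation as linear gain followed by a threshold, and found that it discards information in a weak measurement. That loss is avoidable: as $F_r\to F_H$, the latched bit holds all of the accessible information in the captured pulse.

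---

# Supplementary Material

## I. INTRODUCTION

### A. Outline

Section II maps Eq. (3) exactly onto a classical diffusion and derives Eq. (4). Section III proves Eq. (6). Section IV treats the following amplifier chain, switch leakage and the Kerr effect. Section V lists what remains unresolved.

### B. Comparison to previous work

**Table S1. Related detectors.**

| Reference | Type | Resource | Performance |
|---|---|---|---|
| This work | Theory | One cavity, one pump envelope | Eq. (6), for all $n$ and with loss |
| Rosenthal *et al.* [3] | Experiment | Switched fast latch | $\eta=0.70$ |
| Lecocq *et al.* [4] | Experiment | Nonreciprocal amplifier | $\eta=0.72$ |
| Eddins *et al.* [5] | Experiment | Gain in the readout cavity | $\eta=0.80$ |
| Miller *et al.* [6] | Both | Linear three-mode network | $\eta\le1$ |
| Dolinar [9] | Theory | Photon counter, feedback | Helstrom bound |
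| da Silva *et al.* [13] | Theory | Pulse slicing, qubit gates | Helstrom bound |
| Warke *et al.* [11] | Theory | Gaussian and cubic gate sequence | Helstrom bound at small $n$ |

The closest work on the mechanism is Refs. [16,18,19], where deflation and inflation map between $\{|0\rangle,|1\rangle\}$ and large cat states to perform gates and parity readout. The dependence of latching probabilities on the initial quantum state is studied in Ref. [20]. Nonlinear amplification for readout without cavity displacement is proposed in Ref. [21]. Our comparisons are for a fixed coherent probe. Adapting the probe duration to the measurement record [22] is a separate resource.

## II. EFFICIENCY

### A. Exact diffusion model

We use the real positive-$P$ representation of Wolinsky and Carmichael [23], with a time-dependent pump. For real $x,y$, let

$$\Lambda(x,y)=\frac{|x\rangle\langle y|}{\langle y|x\rangle}=e^{-xy}e^{xb^\dagger}|0\rangle\langle0|e^{yb}.$$

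Then $b\Lambda=x\Lambda$, $b^\dagger\Lambda=(\partial_x+y)\Lambda$, $\Lambda b^\dagger=y\Lambda$ and $\Lambda b=(\partial_y+x)\Lambda$. Write $X=N-x^2$ and $Y=N-y^2$. The right side of Eq. (3) acts on $\Lambda$ as

$$\mathcal A=\kappa_2\mathcal G_N-\frac\kappa2(x\partial_x+y\partial_y),\qquad 
\mathcal G_N=\frac X2(\partial_x^2+2y\partial_x)+\frac Y2(\partial_y^2+2x\partial_y).\tag{S1}$$

For nondecreasing, piecewise smooth $N(t)$, this generates a diffusion on the square $|x|,|y|\le\sqrt N$. Indeed, $u=x/\sqrt N$ and $v=y/\sqrt N$ obey

$$du=\Big[\kappa_2Nv(1-u^2)-\tfrac12\big(\kappa+\dot N/N\big)u\Big]dt+\sqrt{\kappa_2(1-u^2)}\,dw_1,$$

and the same equation with $u\leftrightarrow v$ and an independent noise $w_2$. At $u=\pm1$ the noise vanishes and the drift does not point outward. The drift is Lipschitz and each noise amplitude is Hölder-$\frac12$ in its own coordinate, so the solution is unique [24]. An upward jump of $N$ leaves $(x,y)$ unchanged.

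Start the diffusion at $x=y=\sqrt n\le\sqrt{N(0)}$. By Itô's formula, $\rho=\mathbb E\Lambda$ solves Eq. (3). All photon-number moments are finite, and $\langle b^\dagger b\rangle=\mathbb E[xy]\le N$.

We use the variables

$$s=x+y,\qquad d=x-y,\qquad p=xy,\qquad m=N-p\ge0.$$

They satisfy

$$Xy+Yx=ms,\qquad X+Y=2m-d^2,\qquad s^2=d^2+4p,\qquad m\ge N-s^2/4.\tag{S2}$$

The distribution of $Q$ in $\Lambda$ is Gaussian, with mean $s/2$ and variance $1/4$. The two assignment errors are equal by parity, so

$$F_r=\mathbb Ef(s_T),\qquad f(s)=\operatorname{erf}(s/\sqrt2).\tag{S3}$$

The reflection $(x,y)\mapsto(-y,-x)$ preserves $\mathcal A$, reverses $s$, and fixes every point of the line $s=0$. Paths that reach this line therefore contribute zero on average to Eq. (S3). We may stop them there and work on the triangle

$$\mathcal T_N=\{|x|,|y|\le\sqrt N,\ s\ge0\}.$$

### B. Comparison with a linear measurement

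Define $W=se^{-2p}$, which is nonnegative on $\mathcal T_N$. We have $f''=-sf'$ and $(\partial_x^2+2y\partial_x)W=-2ye^{-2p}$. With Eq. (S2), these give

$$\mathcal G_Nf=\frac{d^2}2sf'(s)=\sqrt{\frac2\pi}\,\frac{d^2}2e^{-d^2/2}\,W,\qquad \mathcal G_NW=-mW.\tag{S4}$$

For $\kappa=0$, the second identity shows that $\mathbb EW\le2\sqrt n\,e^{-2n}$ at all times for the stopped process. The first shows that $0\le\mathcal G_Nf\le\sqrt{2/\pi}\,W/e$. Integrating $\frac{d}{dt}\mathbb Ef=\kappa_2\mathbb E\mathcal G_Nf$ from the initial value $\operatorname{erf}\sqrt{2n}$ proves Eq. (4).

### C. Square pump pulse with loss

With loss, $\mathcal Af=\frac12sf'(s)(\kappa_2d^2-\kappa)$. Take $N$ constant, use the time $\tau=\kappa_2Nt$, and let $N\to\infty$ on a fixed interval of $\tau$.

The coefficients of the unstopped process grow at most linearly, uniformly in $N$, so its moments are uniformly bounded. They differ from the coefficients of

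$$dx=y\,d\tau+dw_1,\qquad dy=x\,d\tau+dw_2$$

by at most a fixed polynomial divided by $N$. Gronwall's inequality then gives mean-square convergence to this linear process.

In the limit, $s$ and $d$ are independent Gaussians. The mean of $s$ is $s_0e^\tau$ with $s_0=2\sqrt n$, its variance is $e^{2\tau}-1$, and $\mathbb Ed^2=1-e^{-2\tau}$. A Gaussian integral gives $\mathbb E[sf'(s)]=e^{-2\tau}s_0f'(s_0)$. Integrating over $\tau$, with $z=1-e^{-2\kappa_2NT}$,

$$F_r-\operatorname{erf}\sqrt{2n}=\sqrt{\frac{8n}\pi}\,e^{-2n}\,\frac{z\,(z-2\kappa/\kappa_2)}{8N}+o(1/N).\tag{S5}$$

If $\kappa_2>2\kappa$, this is positive for $z$ near 1 and $N$ large.

## III. BIFURCATION AMPLIFIER

To prove Eq. (6), we construct a function whose mean cannot decrease during the ramp. It starts at the claimed bound and ends below $f$.

### A. Conserved quantity

On $\mathcal T_N$, set $A=N+p=2N-m$, $B=\sqrt N\,s$ and $R=\sqrt{XY}$. Expanding gives

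$$R^2=A^2-B^2=m^2-Nd^2,$$

so $0\le B\le A\le2N$ and $R\le\min(m,A)$. With $I_k$ the modified Bessel functions, define

$$h(A,B)=\int_0^BI_0\big(\sqrt{A^2-z^2}\big)\,dz,\qquad J_N=\frac{2e^{-A}h}{F_H(N)},\qquad V=\frac{2e^{-A}BI_0(R)}{F_H(N)}.\tag{S6}$$

The function $J_N$ is a phase-space form of the conserved quantity found in Ref. [15]. We derive the properties we need directly.

It is smooth and vanishes at $s=0$. Also $J_N\ge V$, because the integrand decreases with $z$. Termwise integration gives $h(A,A)=\sinh A$. Hence

$$J_N\le F_H(N),\quad\text{with equality at }x=y=\sqrt N.\tag{S7}$$

The derivatives of $h$ are $h_B=I_0(R)$, $h_{AB}=AI_1(R)/R$ and $h_{BB}=-BI_1(R)/R$. Moreover $h_{AA}-h=h_{BB}$, since both sides vanish at $B=0$ and their $B$ derivatives agree by Bessel's equation. Using $\partial_x=y\partial_A+\sqrt N\partial_B$,

$$e^A(\partial_x^2+2y\partial_x)(e^{-A}h)=(y^2+N)h_{BB}+2y\sqrt N\,h_{AB}=\sqrt N\,(y-x)\,Y\,\frac{I_1(R)}R.$$

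After multiplication by $X$, this is antisymmetric under $x\leftrightarrow y$. The two terms of $\mathcal G_N$ therefore cancel:

$$\mathcal G_NJ_N=0.\tag{S8}$$

We also need the inequality

$$h_A\ge h\coth A-\frac BAI_0(R).\tag{S9}$$

Let $\Xi(B)$ be the left side minus the right side, at fixed $A>0$. Clearly $\Xi(0)=0$. Differentiating $h(A,A)=\sinh A$ gives $h_A(A,A)=\cosh A-1$, so $\Xi(A)=0$. With the Langevin function $\ell(z)=\coth z-1/z$,

$$\Xi'(B)=\frac{I_0(R)}A\left[\frac{RI_1(R)}{I_0(R)}-A\ell(A)\right].$$

The bracket increases with $R$, and so decreases with $B$. Thus $\Xi$ rises and then falls, which proves Eq. (S9). Below, points with $A=0$ are covered by continuity.

### B. Cost of raising the pump

We next show that on $\mathcal T_N$, with the derivative taken at fixed $x,y$,

$$\partial_NJ_N\ge-c(N)\,mW.\tag{S10}$$

Since $\partial_N\ln(e^{-A}/F_H)=-\coth2N$, Eq. (S9) and $J_N\ge V$ give

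$$\partial_NJ_N\ge J_N(\coth A-\coth2N)-V\Big(\frac1A-\frac1{2N}\Big)\ge-V\,[\ell(2N)-\ell(A)].\tag{S11}$$

From Eq. (S6),

$$V=\frac{2\sqrt N}{F_H(N)}\,e^{-m}I_0(R)\,W.\tag{S12}$$

Recall that on $z\ge0$ the function $\ell$ is concave, with $\ell(0)=0$, $\ell'(0)=1/3$ and $\ell<1$.

*Case $N<1$.* Here we use $\ell(2N)-\ell(A)\le m/3$ and $e^{-m}I_0(R)\le1$. The factor $2\sqrt N/F_H(N)$ increases with $N$ and is below 2.02 at $N=1$. Equation (S10) follows with $c=0.68$.

*Case $N\ge1$.* Concavity gives $\ell(2N)-\ell(A)\le m/(2N)$. Since $\coth$ decreases, also $\ell(2N)-\ell(A)\le m/(2NA)$. With $A_*=\max(A,1)$, this proves the first of the two bounds

$$\ell(2N)-\ell(A)\le\frac m{2NA_*},\qquad e^{-m}I_0(R)\le\frac{A_*}{2N}.\tag{S13}$$

For the second, note that

$$j(z)=e^{-z}I_0(z)=\frac1\pi\int_0^\pi e^{-z(1-\cos\phi)}d\phi$$

is convex and decreasing, with $j(0)=1$ and $j(N)\le j(1)<\frac12$.

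- If $m\le N$, then $R\le m$ and convexity give $e^{-m}I_0(R)\le j(m)\le1-m/(2N)=A/(2N)$.
- If $m>N$, then $R\le A<N$, so $e^{-m}I_0(R)\le e^{A-N}j(N)\le\frac12e^{A_*-N}\le A_*/(2N)$. The last step holds because $e^z/z$ increases for $z\ge1$.

Equations (S11)–(S13) give Eq. (S10) with coefficient $1/[2N^{3/2}F_H(N)]<0.51N^{-3/2}$.

### C. End of the ramp

If $N\ge1/(2\delta)$, then

$$J_N-\delta W\le f\quad\text{on }\mathcal T_N.\tag{S14}$$

To prove this, let $Z=J_N-\delta W-f$ and $s_*^2=\sqrt{2/\pi}/\delta$. We have $Z=0$ at $s=0$. For $s\ge s_*$, Eq. (S7) and the Gaussian tail bound give

$$J_N-f\le1-f\le\frac{f'(s)}s\le\sqrt{\frac2\pi}\,\frac W{s^2}\le\delta W,$$

so $Z\le0$ there. For $0<s<s_*$, Eqs. (S2), (S4) and (S8) give

$$\frac{\mathcal G_NZ}W\ge\delta\Big(N-\frac{s_*^2}4\Big)-\frac1e\sqrt{\frac2\pi}\ge\frac12-\sqrt{\frac2\pi}\Big(\frac14+\frac1e\Big)>0.$$

A positive maximum of $Z$ would have to lie in this strip. At such a point, either $X=0$, or else $\partial_xZ=0$ and $\partial_x^2Z\le0$. The same holds for $y$. Hence $\mathcal G_NZ\le0$ there, a contradiction.

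### D. Fidelity bound with loss

Rescale both coordinates by $e^{-\kappa(T-t)/2}$. This removes the damping term from Eq. (S1) and has no effect at $t=T$. The rescaled process lives on $\mathcal T_{M(t)}$ and starts at its corner $x=y=\sqrt{n'}$. Its generator is

$$\tilde{\mathcal A}=\kappa_2\mathcal G_M+\kappa_2\big(e^{\kappa(T-t)}-1\big)\mathcal S,\qquad \mathcal S=Xy\,\partial_x+Yx\,\partial_y.\tag{S15}$$

In this subsection, all symbols are formed from $M$ and the rescaled coordinates.

We have $\mathcal Ss=ms$ and $\mathcal Sp=P$, where $P=Xy^2+Yx^2\ge0$. Expanding gives $mA-P=XY$. As a function of $s$ and $p$, $J_M$ satisfies $s\,\partial_sJ_M=V$, and Eq. (S9) gives $\partial_pJ_M\ge-V/A$. Therefore

$$\mathcal SJ_M\ge\frac{VXY}A\ge0,\qquad \mathcal SW=(m-2P)W\le mW.\tag{S16}$$

Now set $\Psi_t=J_{M(t)}-\delta W$. Equations (S4), (S8), (S10) and (S16) yield

$$(\partial_t+\tilde{\mathcal A})\Psi_t\ge\Big[\delta\kappa_2\big(2-e^{\kappa T}\big)-c(M)\dot M\Big]mW\ge0,$$

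where the last step is Eq. (5). The mean of $\Psi_t$ along the stopped process therefore cannot decrease. Both $\Psi_t$ and $f$ vanish on the stopping line, and $\Psi_T\le f$ by Eq. (S14). With Eqs. (S3) and (S7),

$$F_r\ge\Psi_0\big(\sqrt{n'},\sqrt{n'}\big)=F_H(n')-2\delta\sqrt{n'}\,e^{-2n'}.$$

Finally, $2\sqrt{n'}e^{-2n'}\le F_H(n')$ because $e^{4n'}\ge1+4n'$. Also $F_H(n')\ge e^{-\kappa T/2}F_H(n)$, because $F_H(n)^2/n$ decreases. This completes the proof of Eq. (6).

### E. Mismatched pump

The same proof applies if the pump starts too high, with $M(0)=M_0>n'$. Only the initial value of $\Psi$ changes. Concavity in $B$ gives $h\ge(B/A)\sinh A$. Since $(1-e^{-2A})/A$ decreases, it follows that $J_M\ge sF_H(M)/(2\sqrt M)$. Thus

$$F_r\ge\sqrt{n'/M_0}\,F_H(M_0)-2\delta\sqrt{n'}\,e^{-2n'}.\tag{S17}$$

One pump envelope therefore serves all probes with $n'\le M_0$, and Eq. (7) holds for it up to a correction $O(M_0)$.

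## IV. DEVICE

### A. Noisy measurement chain

A thresholded quadrature measurement of efficiency $\lambda^2$ has fidelity $\mathbb Ef(\lambda s)$. After the ramp, step the pump up to $N_1$ for a time $t_1$. Let $\lambda(t)$ fall from $\lambda_0$ to $\lambda_1$ according to

$$\dot\lambda=-\tfrac12\lambda\big[\kappa_2N_1(1-\lambda^2)-\kappa\big],$$

where $\lambda_0^2<1-\kappa/(\kappa_2N_1)$ and $2\lambda_1^2N_1\ge1$. Equations (S1) and (S2) give

$$(\partial_t+\mathcal A)f(\lambda s)=\kappa_2\,\lambda sf'(\lambda s)\Big[(1-\lambda^2)\big(m-\tfrac12N_1\big)+\tfrac12\lambda^2d^2\Big].$$

The bracket is nonnegative for $s^2\le2N_1$ and is at least $-N_1/2$ elsewhere. The function $zf'(z)$ is below $\frac12$ and decreases for $z\ge1$. Consequently

$$\mathbb Ef(\lambda_1s_{T+t_1})\ge F_r-\frac12\ln\frac1{\lambda_0}-\kappa_2N_1t_1\sqrt{\frac{\lambda_1^2N_1}\pi}\,e^{-\lambda_1^2N_1}.\tag{S18}$$

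For example, take $N_1=150$, the latched photon number of Ref. [3], with $\kappa_2/\kappa\ge150$, $\lambda_0^2=0.999$ and $\lambda_1^2=0.1$. Then $\kappa_2N_1t_1<10$. A chain of only 10% efficiency recovers $F_r$ with a loss below $3\times10^{-4}$.

### B. Excess backaction

Following Ref. [3], excess backaction is $n_b=-\frac12\ln(2\rho_b)$, where $\rho_b$ is the qubit coherence left by a sequence with no probe. Behind an ideal switch, Eq. (3) acts on $b$ alone. It cannot alter the reduced state of the qubit, so it contributes nothing to $n_b$.

Now add a leak $H_g=g(a^\dagger b+ab^\dagger)$ to the readout cavity $a$. Let $\rho_0$ be the joint state without the leak, in which $a$ retains at most $n_a$ photons on average. Lindblad evolution contracts the trace norm, and $\|[H_g,\rho_0]\|_1\le2\langle H_g^2\rangle_0^{1/2}$. Duhamel's formula and $\langle b^\dagger b\rangle_0\le N$ then give

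$$\|\rho-\rho_0\|_1\le\epsilon\equiv2g\int\Big[\sqrt{(n_a+1)N}+\sqrt{n_a(N+1)}\Big]dt.\tag{S19}$$

The fidelity falls by at most $\epsilon$, and $n_b\le-\frac12\ln(1-\epsilon)$ for $\epsilon<1$.

A larger leak can be offset by a detuning $\Delta a^\dagger a$ during the latch. Apply Duhamel's formula to $\rho_0-(g/\Delta)[a^\dagger b-ab^\dagger,\rho_0]$. The commutator with $\Delta a^\dagger a$ cancels the leak term. Every remaining term is $g/\Delta$ times polynomials in the mode operators acting on $\rho_0$, whose moments are bounded independently of $\Delta$. For a fixed pump envelope, both $n_b$ and the loss of fidelity are therefore $O(g/\Delta)$.

### C. Kerr nonlinearity

Let $L=b^2-N$, and add the Hamiltonian $KL^\dagger L$ to Eq. (3). This is a Kerr term together with a change in the amplitude and phase of the pump. Assume $\Gamma=\kappa_2/2+iK\ne0$. Take a smooth ramp of fixed shape in $t/T$, from $n$ to $N_f$, with $|\Gamma|T\ge1$.

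Let $|C_N^\pm\rangle$ be the normalized even and odd cat states spanning $\ker L$, and set

$$|\psi_N\rangle=c_+|C_N^+\rangle+c_-|C_N^-\rangle,\qquad c_\pm=\sqrt{(1\pm e^{-2n})/2}.$$

Then $|\psi_n\rangle=|\sqrt n\rangle$. The cat states are real and have fixed, opposite parities, so $\partial_N\psi_N\perp\ker L$. Since $LL^\dagger=L^\dagger L+4b^\dagger b+2\ge2$, the nonzero spectrum of $L^\dagger L$ is at least 2. Hence $\phi_N=(L^\dagger L)^{-1}\partial_N\psi_N$ is well defined and smooth in $N$.

Consider the trial solution

$$\tilde\rho=|\psi_N\rangle\langle\psi_N|-\dot N\big(\Gamma^{-1}|\phi_N\rangle\langle\psi_N|+\text{H.c.}\big).$$

The lossless generator maps $\tilde\rho$ exactly to the time derivative of its first term. The second term is $O(1/|\Gamma|T)$, its derivative is $O(1/|\Gamma|T^2)$, and one-photon loss adds a residual $O(\kappa)$. By trace-norm contraction, the final state is within $O(1/|\Gamma|T)+O(\kappa T)$ of $|\psi_{N_f}\rangle$.

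The operator $\operatorname{sgn}Q$ connects only opposite parities. Evaluating it in $|\sqrt N\rangle$ shows that $\langle C_N^+|\operatorname{sgn}Q|C_N^-\rangle=\operatorname{erf}\sqrt{2N}/F_H(N)$. Since $2c_+c_-=F_H(n)$,

$$F_r=F_H(n)\,\frac{\operatorname{erf}\sqrt{2N_f}}{F_H(N_f)}+O\Big(\frac1{|\Gamma|T}\Big)+O(\kappa T).\tag{S20}$$

The ratio is at least $1-e^{-2N_f}$. The Helstrom bound can thus be approached for any mixture of Kerr and two-photon saturation. Unlike those in Eq. (6), the constants here depend on $n$ and on the ramp.

## V. FUTURE PERSPECTIVES

Equation (3) assumes zero temperature, no cavity dephasing, and a pump mode fast enough to be eliminated. Table I evaluates this model and is not a prediction for an existing chip. The device of Ref. [19] has about the required ratio $\kappa_2/\kappa$, but it also has Kerr and dephasing terms, and its pump mode can be eliminated only up to $N\approx1$. A detector would need a more strongly damped pump mode. Its longer latch would also need better isolation than Ref. [3] achieved, from either the switch or detuning.

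The limiting fidelity in Eq. (6) is optimal by Eq. (2). We have not shown that its constants, or the rate $\sqrt{\kappa/\kappa_2}$, are optimal. The upper bound in Eq. (4) shows that, for rising pumps in the lossless dissipative model, a fixed advantage over linear detection requires a time of order $1/\kappa_2$. Faster Helstrom-limited latches should therefore be sought in stronger nonlinearity, including the Kerr regime of Sec. IV C.
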